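\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}

\title{Short geodesics, longitudes and Heegaard surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Breslin's theorem that a sufficiently short simple closed geodesic in a hyperbolic 3-manifold is isotopic into a strongly irreducible Heegaard surface of genus $g$. Length less than $1/(9g^2)$ is enough. The proof uses neither strong irreducibility nor thin position.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A knot in a 3-manifold is \textit{unknotted} with respect to a surface $S$ when some isotopy carries it into $S$. For several natural kinds of surface in a hyperbolic 3-manifold, every short geodesic has this property, and the required length depends only on the genus. Otal \cite{Otal} established this for fibers. Souto \cite{Souto} treated the boundary of a compression body, and outlined an argument for strongly irreducible Heegaard surfaces. Breslin gave a proof for these Heegaard surfaces with a computable constant.

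\begin{thm}[Breslin \cite{Breslin}]\label{breslin}
There is a computable function $\epsilon(g)>0$, defined for $g\ge2$, with the following property. In a complete hyperbolic 3-manifold with a strongly irreducible Heegaard surface $S$ of genus $g$, every simple closed geodesic shorter than $\epsilon(g)$ is isotopic into $S$.
\end{thm}

Futer and Purcell combined his argument with untelescoping and amalgamation to handle all Heegaard surfaces. Their theorem also allows cusps, boundary and variable curvature. For a closed hyperbolic manifold it gives the following.

\begin{thm}[Futer--Purcell \cite{FP}]\label{fp}
A simple closed geodesic with an embedded tube of radius $R$, where $\cosh R>2g-1$, is isotopic into every Heegaard surface of genus $g$.
\end{thm}

Both proofs have three stages. A sweepout by surfaces of bounded area yields a loop on $S$ homotopic to a power of the geodesic $\gamma$. A labelling of the Rubinstein--Scharlemann graphic \cite{RS}, using strong irreducibility and Scharlemann's No Nesting Lemma \cite{Scharlemann}, then yields a cable of $\gamma$ on $S$. Finally, a thin position argument due to Schultens passes from the cable to $\gamma$ itself.

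In this note we look for longitudes of $\gamma$ from the start, which makes the second and third stages unnecessary. The result contains Theorems \ref{breslin} and \ref{fp} as stated above.

\begin{thm}\label{main}
Let $S$ be a Heegaard surface of genus $g\ge2$ in a complete hyperbolic 3-manifold $M$, and let $\gamma$ be a simple closed geodesic in $M$. If $\gamma$ has an embedded tube of radius $R$ with $\cosh R>g$, then $\gamma$ is isotopic into $S$. In particular, this holds whenever $\gamma$ is shorter than
\[
\epsilon(g)=\frac{1}{9g^2}.
\]
\end{thm}

We quote three results, all of which Breslin's proof also uses: bounded area sweepouts, Cerf's general position theorem, and Meyerhoff's estimate for the tube radius. In Section \ref{longitudes} we show that a generic surface which meets every longitude must cut almost every torus about $\gamma$ in meridians, and so has large area. Each surface in a sweepout of small area therefore misses a longitude, and by connectedness one of them has a longitude on each side. In Section \ref{core} we join these two longitudes by an annulus, which meets the surface in a copy of $\gamma$.

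Several ideas come from earlier work. The use of bounded area sweepouts to locate the core of a tube goes back to Moriah and Rubinstein \cite{MR}. The search for a surface with a curve on each side, and the annulus between the two curves, are adapted from \cite[Lemma 2]{Breslin}, where the curves are arbitrary essential loops in the tube and the annulus is only immersed. That a double saddle can only replace a slope on a torus by one meeting it once appears in work of Bachman and Derby-Talbot \cite{BDT} on strongly irreducible surfaces and essential tori; we prove the version we need by a direct count. The coarea estimate for meridians is standard; see for instance \cite{HW}. The new step is Lemma \ref{big}, which allows the curves on the two sides to be longitudes.

\medskip
\noindent\textit{Definitions.}
As in \cite{Breslin}, a \textit{Heegaard surface} divides a closed connected orientable 3-manifold into two handlebodies. In particular, $M$ is closed and orientable. Curves and surfaces are smooth and embedded.

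Let $\rho$ be the distance to $\gamma$, and let $V=\{\rho<R\}$ be the embedded tube. For $0<r<R$, the level set $T_r=\rho^{-1}(r)$ is a flat torus. Radial projection identifies these tori, and hence their slopes. We write $\Delta$ for the geometric intersection number of slopes, and $\mu$ for the slope of a \textit{meridian}. The meridians of $T_r$ include the round circles of radius $r$ about points of $\gamma$. These are geodesics in $T_r$, so every meridian of $T_r$ has length at least $2\pi\sinh r$.

A \textit{longitude} is a simple closed curve that lies on some $T_r$ and has a slope $s$ with $\Delta(s,\mu)=1$. A longitude on $T_r$ cobounds an embedded annulus with $\gamma$ in the solid torus $\{\rho\le r\}$. In particular, it is isotopic to $\gamma$ in that solid torus.

\section{Finding two longitudes}\label{longitudes}

Fix $M$, $S$, $\gamma$ and $R$ as in Theorem \ref{main}, with $\cosh R>g$. This section proves the following.

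\begin{lemma}\label{two}
Some surface isotopic to $S$ either contains $\gamma$ or has a longitude in each of its two complementary components.
\end{lemma}

\noindent\textit{General position.}
Call a closed surface $F\subset M$ \textit{generic} if the restriction of $\rho$ to $F\cap(V\setminus\gamma)$ has these two properties:
\begin{itemize}
\item each critical point is nondegenerate or of birth--death type (with local model $x^3\pm y^2$ plus a constant);
\item no level contains more than two critical points.
\end{itemize}
Every smooth path of embeddings of a closed surface in $M$, defined on a compact interval, can be $C^\infty$-approximated by a path of generic embeddings. This is Cerf's general position theorem for paths of functions \cite{Cerf}. It applies to embeddings because $\rho$ is a submersion on $V\setminus\gamma$. Indeed, a worse critical point, or three critical points on one level, is a condition of codimension at least two, so a generic path avoids it by multijet transversality \cite[Chapter II, Section 4]{GG}.

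Let $F$ be generic, and put $C_r=F\cap T_r$. The critical points are isolated, so each compact subinterval of $(0,R)$ contains only finitely many critical values. Between critical values, $C_r$ moves by isotopy. Near a critical point, $F$ is the graph of a function on the torus, and the curves $C_r$ are its level sets. Thus, up to isotopy, passing a critical value has the following effect on $C_r$. An extremum creates or deletes a trivial circle, a birth--death point does nothing, and a saddle performs a band move. Here a \textit{band} is a rectangle in the torus that meets the curves exactly in two opposite edges, its \textit{ends}, and the move replaces the ends by the other two edges. At each critical value there are at most two bands, and they are disjoint.

\begin{lemma}\label{big}
Let $F\subset M$ be a generic closed separating surface that does not contain $\gamma$. If $F$ meets every longitude, then
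\[
\area(F)\ge4\pi(\cosh R-1).
\]
\end{lemma}

\begin{proof}
Let $r$ be a regular value. If all curves of $C_r$ were trivial in $T_r$, then a longitude could be chosen to avoid them. If one of them were a longitude, then a nearby parallel copy would avoid $C_r$. Hence $C_r$ contains essential curves, and their common slope $s(r)$ satisfies
\begin{equation}\label{notone}
\Delta(s(r),\mu)\ne1.
\end{equation}
Since $F$ separates $M$, the class of $C_r$ in $H_1(T_r;\mathbb Z/2)$ is zero. So $C_r$ contains at least two essential curves.

\begin{claim}\label{meridians}
$s(r)=\mu$ for every regular value $r$.
\end{claim}

Choose a point of $\gamma\setminus F$. For small $r$, the round meridian of radius $r$ about this point misses $F$. Thus $s(r)=\mu$ for all small regular $r$. It remains to show that if $s(r_-)=\mu$ just below a critical value, then $s(r_+)=\mu$ just above it.

Choose two meridians in $C_{r_-}$. Together they have four sides in the torus, while the bands have at most four ends in all. So one of the four sides carries at most one end. Push the corresponding meridian slightly off itself to that side, and call the result $m$. It misses $C_{r_-}$ and makes at most one crossing of a band. After the band moves, therefore, $m$ meets the curves in at most two points. But $C_{r_+}$ has at least two essential curves, each of which must meet $m$ at least $\Delta(s(r_+),\mu)$ times. Hence
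\[
2\,\Delta(s(r_+),\mu)\le2.
\]
By \eqref{notone} we have $\Delta(s(r_+),\mu)=0$, which proves Claim \ref{meridians}.

Thus $C_r$ contains two meridians for almost every $r$. Since $\rho$ is 1-Lipschitz, the coarea formula gives
\[
\area(F)\ge\int_0^R\length(C_r)\,dr\ge\int_0^R4\pi\sinh r\,dr=4\pi(\cosh R-1).\qedhere
\]
\end{proof}

\noindent\textit{Sweepouts of bounded area.}
Let $\Sigma_0$ and $\Sigma_1$ be piecewise smooth spines of the two handlebodies bounded by $S$. Let $\Sigma_t$, $0<t<1$, be parallel copies of $S$ that foliate the complement of the spines and run from $\Sigma_0$ to $\Sigma_1$. The bound below goes back to Pitts and Rubinstein \cite{PR}, whose work is the source used in \cite{Breslin}. We quote it in its current form, which holds for every Heegaard surface.

\begin{thm}[Ketover \cite{Ketover}; Colding--Gabai--Ketover \cite{CGK}]\label{sweep}
For every $A>4\pi(g-1)$ there is a smooth family $\psi_t$, $0\le t\le1$, of diffeomorphisms of $M$ isotopic to the identity such that $\area(\psi_t(\Sigma_t))<A$ for all $t$.
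\end{thm}

This is the one-parameter case of \cite[Theorem 2.2]{CGK}, in the form given by its proof. Namely, by \cite[Theorems 1.1 and 1.2]{Ketover}, the infimum over such families of the maximal area is $\sum n_i\area(\Gamma_i)$ for minimal surfaces $\Gamma_i$ with $-\sum n_i\chi(\Gamma_i)\le2g-2$, and Gauss--Bonnet gives $\area(\Gamma_i)\le-2\pi\chi(\Gamma_i)$.

\begin{proof}[Proof of Lemma \ref{two}]
Since $\cosh R>g$, we may apply Theorem \ref{sweep} with $A=4\pi(\cosh R-1)$. Put $S_t=\psi_t(\Sigma_t)$. For $0<t<1$, let $H_t$ and $W_t$ be the components of $M\setminus S_t$ containing $\psi_t(\Sigma_0)$ and $\psi_t(\Sigma_1)$ respectively.

By Sard's theorem, some $T_r$ meets the graph $S_0$ in a finite set, so some longitude misses $S_0$. As $t\to0$, the handlebody $H_t\cup S_t$ shrinks to $S_0$. Hence $W_a$ contains a longitude for some $a$ close to $0$. In the same way, $H_b$ contains a longitude for some $b>a$ close to $1$. Perturb the path $S_t$, $a\le t\le b$, so that all its surfaces are generic. A sufficiently small perturbation preserves these two conditions and the strict bound $\area(S_t)<A$.

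If one of these surfaces contains $\gamma$, the lemma holds. Otherwise, by Lemma \ref{big}, each of them misses a longitude. The sets
\begin{align*}
I_H&=\{t\in[a,b]: H_t\text{ contains a longitude}\},\\
I_W&=\{t\in[a,b]: W_t\text{ contains a longitude}\}
\end{align*}
then cover $[a,b]$. They are open in $[a,b]$, because a closed curve disjoint from $S_t$ stays on the same side when $t$ changes slightly. They are nonempty, because $b\in I_H$ and $a\in I_W$. Since $[a,b]$ is connected, some $t$ lies in both, and $S_t$ is the required surface.
\end{proof}

\section{Finding a core in the surface}\label{core}

\begin{lemma}\label{between}
If a closed surface $F\subset M$ separates two longitudes, then $\gamma$ is isotopic into $F$.
\end{lemma}

\begin{proof}
Let the longitudes be $\lambda\subset T_r$ and $\lambda'\subset T_{r'}$. After a small radial push and a relabelling, we may assume that $r<r'$. Take an embedded annulus in $\{\rho\le r'\}$ bounded by $\gamma$ and $\lambda'$. There is an ambient isotopy supported in $\{\rho<r'\}$ that carries $\gamma$ to $\lambda$. It fixes $\lambda'$, so it carries this annulus to an embedded annulus $B$ bounded by $\lambda$ and $\lambda'$.

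Perturb the interior of $B$ to be transverse to $F$. The circles of $B\cap F$ separate $\lambda$ from $\lambda'$ in $B$, so one of them is essential in $B$. This circle lies in $F$. It is isotopic through $B$ to $\lambda$, and hence to $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\cosh R>g$, then Lemmas \ref{two} and \ref{between} show that $\gamma$ is isotopic into a surface isotopic to $S$, and therefore into $S$.

It remains to check the constant. Meyerhoff \cite{Meyerhoff} showed that a simple closed geodesic of length $\ell<0.107$ has an embedded tube of radius $R$, where
\[
\cosh2R=\frac{\sqrt{1-2k}}{k},\qquad k=\cosh x-1,\qquad x^2=\frac{4\pi\ell}{\sqrt3}.
\]
Suppose that $\ell<1/(9g^2)$. Then $\ell<0.107$ and $x^2<0.81/g^2<1$. Since $g\ge2$, we obtain
\[
k\le(\cosh1-1)\,x^2<\frac{0.544\cdot0.81}{g^2}<\frac4{9g^2}\le\frac1{2g^2+1}.
\]
Therefore $\cosh2R>(1-2k)/k>2g^2-1$, which says that $\cosh R>g$.
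\end{proof}

\noindent\textbf{Remark.}
Compactness of $M$ is needed only for Theorem \ref{sweep}. If Heegaard splittings are extended to cusped manifolds by allowing compression bodies, the same proof applies to any sweepout with areas less than $4\pi(\cosh R-1)$. For strongly irreducible splittings, such sweepouts are derived in \cite[Section 3]{FP} from the results announced in \cite{PR}. As in \cite{Breslin}, we treat one geodesic at a time and do not address whether several short geodesics are unlinked.

\end{document}
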